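\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Planarity and Sphericity in Every Genus]{Finite-gap Vortex Filaments: Planarity and Sphericity in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calini and Ivey proved that finite-gap vortex filaments with symmetric spectrum are periodically planar in genus two and three. We show that closed, periodically planar filaments exist in every genus, and that their initial curves are dense among all closed plane curves. The same method shows that relative periodic solutions are dense among closed space curves. We also prove that a symmetric filament lies on a sphere or plane at all times in genus two, at an infinite discrete set of times in genus four, and almost never in genus five or more.
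\end{abstract}
\maketitle

\section{Introduction}

Hasimoto \cite{Ha} discovered in 1972 that the vortex filament equation (VFE)
\begin{equation}\label{VFE}
\gamma_t=\gamma_s\times\gamma_{ss},
\end{equation}
for a space curve with arclength parameter $s$, is a geometric form of the focusing nonlinear Schr\"odinger equation (NLS). Let $(T,U_1,U_2)$ be a positively oriented natural frame \cite{Bi}, so that $T=\gamma_s$, $T_s=k_1U_1+k_2U_2$ and $(U_j)_s=-k_jT$. Then $\psi=k_1+\ri k_2$ satisfies
\begin{equation}\label{NLS}
\psi_t=\ri\left(\psi_{ss}+\tfrac12|\psi|^2\psi+a(t)\psi\right),
\end{equation}
where the real function $a$ depends on how the frames are chosen at different times. Natural frames also detect the shapes that concern us. A curve lies on a sphere of radius $1/|h|$, or in a plane when $h=0$, exactly when it has a natural frame with $k_2\equiv h$ \cite{Bi}. We call such curves \emph{round}.

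Through \eqref{NLS} the VFE acquires finite-gap solutions, each built from a hyperelliptic surface $\Sigma$ of some genus $g$. Calini and Ivey \cite{CI1} (see also the survey \cite{Iv}) studied how $\Sigma$ controls the shape of the filament. Their main result beyond genus one concerns \emph{symmetric} surfaces, whose branch points are invariant under $\lambda\mapsto-\lambda$. They gave a sufficient condition for planarity at a given time, and deduced that for $g=2$ and $g=3$ the filament is planar at regular intervals. The deduction uses the fact that the vector of time frequencies lies in a fixed line. For $g\ge4$ it ranges over a space of dimension $\lfloor g/2\rfloor\geq 2$, and we know of no earlier existence theorem for closed, periodically planar filaments in these genera. They also reported numerical evidence that symmetric filaments of genus two are always round.

We prove the following.
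\begin{itemize}
\item A filament that is planar once returns to a plane exactly when its time frequencies are commensurate, and they determine all its planar times (Theorem \ref{times}).
\item Closed, periodically planar filaments exist in every genus, and their initial curves are $W^{2,2}$-dense among all closed plane curves. In every genus $g\ge4$ there are also closed filaments that are planar only once (Theorem \ref{main} and Corollary \ref{maincor}).
\item Relative periodic solutions are $W^{2,2}$-dense among all closed space curves (Theorem \ref{space}).
\item Symmetric filaments are always round in genus two, recurrently round in genus four, and almost never round in genus five or more (Theorem \ref{round}).
\end{itemize}

The density results rest on the fact that the frequency map is generically nondegenerate on families of closed filaments (Theorem \ref{twist}). Such families come from the isoperiodic deformations of Grinevich and Schmidt \cite{GS1}, which were adapted to closed filaments in \cite{CI2}. Our proof starts from the argument of Krichever \cite{Kr} and of Bikbaev and Kuksin \cite{BK}, which compares the variations of two Abelian integrals. That argument is conclusive when the two differentials have no common zeros. This can fail in the focusing case, and we replace it by a rigidity argument. To pass from finite-gap curves to arbitrary ones we use the approximation theorems of Klein and Kilian \cite{KK1,KK2}, which extend that of Grinevich \cite{Gr}.

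The genus two statement has a close antecedent. Everywhere round filaments correspond to the ansatz of Akhmediev, Eleonskii and Kulagin \cite{AEK} for the NLS, whose relation to symmetric surfaces of genus two is known (see \cite{CPW,SSZZ}). In that genus we contribute a short direct proof that covers every divisor.

\subsubsection*{Organization of the paper}
In \S\ref{finitegap} we describe finite-gap filaments by polynomial Killing fields and derive their periodicity and closure conditions. In \S\ref{symmetric} we determine the planar and round times of symmetric solutions. In \S\ref{deform} we study the frequency map and prove the existence and density theorems. The appendix, \S\ref{appendix}, shows how to remove singularities of $\Sigma$ while keeping the filament closed.

\section{Finite-gap Solutions}\label{finitegap}

We identify $\R^3$ with the imaginary quaternions, so that $xy=-x\cdot y+x\times y$. All products are extended complex-bilinearly, and $|x|^2$ means $x\cdot x$. Curves are defined for all $s\in\R$, and \emph{closed of length $L$} means $L$-periodic.

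\subsection{Killing Fields}
A \emph{Killing field} of a curve is a nonzero polynomial $Y$ in $\lambda$, whose coefficients are $\R^3$-valued functions of $s$, such that $Y_s=\lambda T\times Y$. The curve is \emph{finite-gap} if it has one. This is a standard equivalent of the spectral definition; see \cite{La,CKPP}.

\begin{lemma}\label{unique}
A finite-gap curve has a unique Killing field of the form
$Y=T\lambda^n+Y_1\lambda^{n-1}+\dots+Y_n$
with no zeros $\lambda\in\C$. Every Killing field is $Y$ times a polynomial with constant coefficients.
\end{lemma}
\begin{proof}
The two highest coefficients of the equation show that the leading coefficient of a Killing field is a nonzero constant multiple of $T$. The zeros of a Killing field do not depend on $s$, and dividing them out gives $Y$. Let $Z$ be another Killing field. Then $Y\times Z$ solves the same equation and is orthogonal to $Y$, so by comparing leading coefficients it vanishes. Hence $Z=(Z\cdot Y/|Y|^2)Y$. The factor is independent of $s$, and it is a polynomial because $Y$ has no zeros.
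\end{proof}

We exclude straight lines, so $n\ge1$, and call $g=n-1$ the \emph{genus}. The polynomial $R=|Y|^2$ is monic of degree $2n$, positive on $\R$, and independent of $s$.

Let $\cY_n$ be the manifold of real vector polynomials of degree $n$ whose leading coefficient $T$ is a unit vector. On $\cY_n$ consider the equations
\begin{equation}\label{lax}
Y_s=\lambda T\times Y,\qquad Y_t=N\times Y,\qquad N=-\lambda^2T+\lambda T\times T_s,
\end{equation}
where $T_s=T\times Y_1$ by the first equation. Near $\lambda=\infty$ put $\wh Y=Y/\sqrt R$, with $\sqrt R\sim\lambda^n$. Then $\wh Y=T-\lambda^{-1}T\times T_s+O(\lambda^{-2})$, so
\begin{equation}\label{bounded}
\lambda T-\lambda\wh Y\quad\text{and}\quad N+\lambda^2\wh Y\quad\text{are holomorphic at }\infty.
\end{equation}
Hence \eqref{lax} defines two vector fields on $\cY_n$. They preserve $R$, whose level sets are compact, so they are complete. The leading coefficient of the second equation is $T_t=T\times T_{ss}$. This gives $\lambda T_t-N_s+\lambda T\times N=0$, so the flows commute. Integrating $\gamma_s=T$, $\gamma_t=T\times T_s$ gives the solution of \eqref{VFE} that starts at the given curve. We call it a \emph{finite-gap filament}.

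\begin{lemma}\label{submersion}
At a point $Y\in\cY_n$ with no zeros, $Y\mapsto|Y|^2$ is a submersion to the monic real polynomials of degree $2n$, even if the leading coefficient of $Y$ is held fixed.
\end{lemma}
\begin{proof}
Write $Y=(y_1,y_2,y_3)$ with $y_1$ monic of degree $n$ and $y_2,y_3$ of lower degree. Let $P$ be real with $\deg P<2n$. The $y_j$ have no common zero, so there are $\delta y_2,\delta y_3$ of degree less than $n$ such that $y_1$ divides $P-y_2\delta y_2-y_3\delta y_3$. The quotient $\delta y_1$ has degree less than $n$, and $Y\cdot\delta Y=P$.
\end{proof}

The filament is \emph{nonsingular} if $R$ has simple roots. Then $\mu^2=R(\lambda)$ defines a Riemann surface $\Sigma$ of genus $g$. These filaments are the theta function solutions of \cite{CI1}, with $\lambda$ rescaled and the reconstruction point moved to $0$. By Lemma \ref{submersion},
$$\cJ=\{Y\in\cY_n:|Y|^2=R\}/SO(3)$$
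is a compact manifold of dimension $g$. It is classical that $\cJ$ is a connected torus on which the flows \eqref{lax} act by translations; see \cite{Pr}, \cite[Ch.~4]{BBEIM} and the appendix of \cite{CI1}. We use this fact only for Theorem \ref{round}(c).

\subsection{Periods}
Call $(s_0,t_0)$ a \emph{period} if $Y(s_0,t_0)=\rho Y(0,0)$ for some $\rho\in SO(3)$. Then $Y(s+s_0,t+t_0)=\rho Y(s,t)$ for all $s,t$, so $\gamma(s+s_0,t+t_0)$ is the image of $\gamma(s,t)$ under a fixed rigid motion.

\begin{definition}
Let $R$ be a monic real polynomial of degree $2n$. A \emph{Floquet pair of type $(s_0,t_0)$} for $R$ is a pair of real entire functions with $\Delta^2+Rf^2=1$ such that, for large $|\lambda|$,
$$\Delta+\ri f\sqrt R=e^{\ri\theta},\qquad\text{with }\ \theta-\tfrac12(\lambda s_0-\lambda^2t_0)\ \text{ holomorphic at }\infty.$$
\end{definition}

Such a pair is unique up to sign. Indeed, the quotient of two of the expressions $e^{\ri\theta}$ is $\Delta'+\ri f'\sqrt R$ with $\Delta',f'$ entire and $f'\to0$ at $\infty$, so $f'=0$.

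\begin{lemma}\label{period}
$(s_0,t_0)$ is a period if and only if $R$ has a Floquet pair of type $(s_0,t_0)$.
\end{lemma}
\begin{proof}
Let $F$ solve $F_s=\frac12\lambda TF$, $F_t=\frac12NF$, $F(0,0)=1$, and write $Y^0=Y(0,0)$. Then $F$ is entire in $\lambda$, $Y=FY^0F^{-1}$, and
\begin{equation}\label{sym}
F=1+\tfrac12\lambda\left(\gamma(s,t)-\gamma(0,0)\right)+O(\lambda^2).
\end{equation}
The function $Q=F\exp\bigl(-\frac12(\lambda s-\lambda^2t)\wh Y^0\bigr)$ satisfies $Q_s=\frac12\lambda(T-\wh Y)Q$ and $Q_t=\frac12(N+\lambda^2\wh Y)Q$. By \eqref{bounded}, it is holomorphic at $\infty$.

Given a Floquet pair, put $G=\Delta+fY^0$, which equals $\exp(\theta\wh Y^0)$ near $\infty$. Then $F(s_0,t_0)G^{-1}$ is entire and holomorphic at $\infty$, hence constant:
\begin{equation}\label{FG}
F(s_0,t_0)=G(0)^{-1}G.
\end{equation}
Since $G$ commutes with $Y^0$ and $G(0)$ is a real unit quaternion, $(s_0,t_0)$ is a period.

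Conversely, let $\rho$ be conjugation by the unit quaternion $r$. Then $G=r^{-1}F(s_0,t_0)$ commutes with $Y^0$. As $Y^0$ has no zeros, $G=\Delta+fY^0$ with $\Delta,f$ real and entire, and $\Delta^2+Rf^2=1$. Near $\infty$, $r^{-1}Q(s_0,t_0)$ is holomorphic, has norm one and commutes with $\wh Y^0$. It therefore equals $\exp(\phi\wh Y^0)$ with $\phi$ holomorphic at $\infty$, and $(\Delta,f)$ is a Floquet pair.
\end{proof}

Suppose now that $R$ is nonsingular. Let $\iota(\lambda,\mu)=(\lambda,-\mu)$ and $\tau(\lambda,\mu)=(\bar\lambda,\bar\mu)$, and let $\infty_\pm$ be the points where $\mu\sim\pm\lambda^n$. There are unique differentials $\rd\Omega_1,\rd\Omega_2$ with real periods, holomorphic away from $\infty_\pm$, such that $\Omega_j=\pm\lambda^j+O(1)$ at $\infty_\pm$. By uniqueness, $\rd\Omega_j=b_j\,\rd\lambda/\mu$ with $b_j$ a real polynomial. Here $b_1$ is monic of degree $n$, and $b_2$ has degree $n+1$. Their cohomology classes
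$$V=[\rd\Omega_1],\qquad W=[\rd\Omega_2]$$
are the spatial and time frequency vectors. They lie in the $\tau$-invariant subspace $H\subset H^1(\Sigma,\R)$, which has dimension $g$.

We take a branch point as base point for the integrals $\Omega_j$. They are then real over the real axis. Indeed, $2\Omega_j(P)$ is an integral from $\iota P$ to $P$, and when $\tau P=P$ it differs from its conjugate by a period, which is real.

\begin{cor}\label{lattice}
For nonsingular $R$, $(s_0,t_0)$ is a period if and only if $s_0V-t_0W\in4\pi H^1(\Sigma,\Z)$. In that case $\Delta+\ri f\mu=\pm\exp\frac{\ri}{2}(s_0\Omega_1-t_0\Omega_2)$.
\end{cor}
\begin{proof}
Given a Floquet pair, $-\ri\,\rd\log(\Delta+\ri f\mu)$ has periods in $2\pi\Z$ and the same principal parts as $\frac12(s_0\rd\Omega_1-t_0\rd\Omega_2)$, so the two are equal. Conversely, under the stated condition the exponential is single-valued on $\Sigma\setminus\{\infty_\pm\}$, is inverted by $\iota$, and has modulus one over $\R$. It therefore defines a Floquet pair.
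\end{proof}

\subsection{Closure Conditions}
Call $R$ \emph{$L$-closed} if it has a Floquet pair of type $(L,0)$ with $f(0)=f'(0)=0$.

\begin{prop}\label{closure}
If a finite-gap curve is closed of length $L$, then $R$ is $L$-closed. If $R$ is $L$-closed, then every filament with $|Y|^2=R$ is closed of length $L$ at all times.
\end{prop}
\begin{proof}
If the curve is closed, then $Y(L,0)=Y(0,0)$ by Lemma \ref{unique}. Thus $F(L,0)=\Delta+fY^0$, and \eqref{sym} gives $f=O(\lambda^2)$. Conversely, if $f=O(\lambda^2)$ then $G=\pm1+O(\lambda^2)$, and \eqref{FG} gives $Y(L,0)=Y(0,0)$ and $F(L,0)=1+O(\lambda^2)$. Hence $\gamma(L,0)=\gamma(0,0)$. The same applies with any other origin for $(s,t)$.
\end{proof}

For nonsingular $R$, let $P_0=(0,\sqrt{R(0)})$. By Corollary \ref{lattice}, $R$ is $L$-closed exactly when
\begin{equation}\label{closecond}
LV\in4\pi H^1(\Sigma,\Z),\qquad L\Omega_1(P_0)\in2\pi\Z,\qquad b_1(0)=0.
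\end{equation}
These are the conditions of \cite{GS2,CI1}.

If $(\Delta,f)$ has type $(L,0)$ for $R(\lambda)$, then $(\Delta(-\lambda),(-1)^{n+1}f(-\lambda))$ has type $(L,0)$ for $R(-\lambda)$. Thus $R(\lambda)\mapsto R(-\lambda)$ preserves $L$-closedness. If $R$ is even, then $\Delta^2$ and $f^2$ are even.

\section{Symmetric Solutions}\label{symmetric}

\subsection{Consequences of Symmetry}
If $R$ is even and nonsingular, then $\sigma(\lambda,\mu)=(-\lambda,(-1)^n\mu)$ is an involution of $\Sigma$ that fixes $\infty_\pm$. By uniqueness, $\sigma^*\rd\Omega_j=(-1)^j\rd\Omega_j$. Hence $b_1$ has the parity of $n$, and $W$ lies in the $\sigma$-invariant subspace $H_+\subset H$.

Write $z=\lambda^2$ and $R(\lambda)=\widetilde R(z)$. The quotient $\Sigma/\sigma$ is $\mu^2=\widetilde R(z)$ for even $n$, and $(\lambda\mu)^2=z\widetilde R(z)$ for odd $n$. In both cases it has genus $\lfloor g/2\rfloor$. Since $H_+$ is the $\tau$-invariant part of its cohomology,
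\begin{equation}\label{dimH}
\dim H_+=\lfloor g/2\rfloor,
\end{equation}
as found in \cite{CI1}. Both $H$ and $H_+$ are spanned by integral classes.

\begin{prop}\label{planar}
Let $S$ be the reflection in a plane $\Pi$ through the origin. A finite-gap curve lies in a plane parallel to $\Pi$ if and only if
\begin{equation}\label{planarY}
Y(\lambda)=(-1)^nSY(-\lambda)
\end{equation}
for one, and then every, $s$. In that case $R$ is even. Every even monic real polynomial without real roots arises in this way.
\end{prop}
\begin{proof}
Because $S$ reverses cross products,
\begin{equation}\label{star}
Y^*(s,t;\lambda)=(-1)^nSY(s,-t;-\lambda)
\end{equation}
is again a solution of \eqref{lax}, with tangent $ST(s,-t)$. If $ST=T$ at $t=0$, then $Y^*=Y$ at $t=0$ by Lemma \ref{unique}. Conversely, if $Y^*=Y$ at one point $(s,0)$, then $Y^*=Y$ everywhere, and so $ST=T$ at $t=0$.

For the last claim, let $y_1+\ri y_3$, with $y_1,y_3$ real, be the monic polynomial formed from the roots of $R$ in the upper half-plane. These roots are invariant under $\lambda\mapsto-\bar\lambda$, so $y_1$ has the parity of $n$ and $y_3$ the opposite parity. Take $Y=(y_1,0,y_3)$, with $S$ changing the sign of the third coordinate.
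\end{proof}

\begin{remark}\label{symsub}
Lemma \ref{submersion} also holds for the map from solutions of \eqref{planarY} to even polynomials. To see this, average $\delta Y(\lambda)$ with $(-1)^nS\,\delta Y(-\lambda)$.
\end{remark}

\begin{prop}\label{sphere}
If a finite-gap curve lies on a sphere of radius $1/|h|$, then $n=2m+1$ is odd, $R$ is even, and
\begin{equation}\label{ABC}
Y=(\lambda A-hB)\,T+(\lambda B+hA)\,U_1+C\,U_2
\end{equation}
in the natural frame with $k_2=h$. Here $A,B,C$ are real polynomials in $z=\lambda^2$, $A$ is monic of degree $m$, $\deg B<m$ and $\deg C\le m$.

Conversely, suppose \eqref{ABC} holds at one value of $s$, for some real $h$ and some positively oriented orthonormal frame. Then the curve has a natural frame with $k_2\equiv h$.
\end{prop}
\begin{proof}
In a natural frame with curvatures $(k,h)$, the components of a Killing field satisfy
\begin{equation}\label{body}
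y_1'=ky_2+hy_3,\qquad y_2'=-ky_1-\lambda y_3,\qquad y_3'=\lambda y_2-hy_1.
\end{equation}
For $u=\lambda y_1+hy_2$ and $w=\lambda y_2-hy_1$ this becomes
$$u'=kw,\qquad w'=-ku-(\lambda^2+h^2)y_3,\qquad y_3'=w,$$
which involves only $\lambda^2$. By Lemma \ref{unique}, $(u,w,y_3)(-\lambda)$ is a rational multiple of $(u,w,y_3)(\lambda)$. Since $Y$ has no zeros, the greatest common divisor of $u,w,y_3$ is $1$ or $\lambda^2+h^2$. It is even in either case, so the multiple is constant. The leading term of $u$ shows that it equals $(-1)^{n+1}$.

If $n$ were even, then $u,w,y_3$ would vanish at $\lambda=0$. Since $h\neq0$, so would $Y$, which is impossible. Hence $n$ is odd and $u,w,y_3$ are even. At $\lambda=\ri h$ the values of $u$ and $w$ are then real and satisfy $w=\ri u$, so both vanish. Writing $u=(z+h^2)A$, $w=(z+h^2)B$ and $y_3=C$ gives \eqref{ABC}, and
\begin{equation}\label{Rtilde}
R=(z+h^2)(A^2+B^2)+C^2
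\end{equation}
is even.

For the converse, let $-k$ denote the coefficient of $z^m$ in $C$, and solve
\begin{equation}\label{ABCode}
A'=kB,\qquad B'=-kA-C,\qquad C'=(z+h^2)B
\end{equation}
with the given initial values. This system preserves the degree conditions and the polynomial \eqref{Rtilde}, so the solution exists for all $s$. It implies \eqref{body}. Thus \eqref{ABC} is a Killing field of the curve with natural curvatures $(k,h)$ and the given initial frame. It solves the first equation of \eqref{lax} with the same initial value as $Y$, so the two curves agree up to translation.
\end{proof}

\begin{lemma}\label{elastic}
Suppose a curve has natural curvatures $(k,h)$ with $h$ constant, and $k''+\frac12k^3+\alpha k=\beta$ for constants $\alpha,\beta$. Then it has a Killing field \eqref{ABC} with $m=1$ and $C(-h^2)=\beta$. In particular its genus is at most two.
\end{lemma}
\begin{proof}
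The polynomials $A=z+h^2-\alpha-\frac12k^2$, $B=-k'$ and $C=\beta-k(z+h^2)$ solve \eqref{ABCode}.
\end{proof}

\subsection{Planar Times}
A filament is \emph{periodically planar} if it is planar at all integer multiples of some $t_*>0$.

\begin{theorem}\label{times}
Let a nonsingular filament be planar at $t=0$. It is planar at $t=t_1$ if and only if $t_1W\in2\pi H^1(\Sigma,\Z)$, and then $(0,2t_1)$ is a period. For $g\ge2$ the set of planar times is therefore $t_*\Z$, for some $t_*>0$, if $W$ is proportional to an integral class. Otherwise it is $\{0\}$.
\end{theorem}
\begin{proof}
We have $Y^*=Y$ in \eqref{star}. Suppose the filament is also planar at $t_1$, with reflection $S_1$. Then
\begin{equation}\label{tworefl}
Y(s,t_1+t;\lambda)=(-1)^nS_1Y(s,t_1-t;-\lambda)=S_1S\,Y(s,t-t_1;\lambda),
\end{equation}
so $(0,2t_1)$ is a period. Conversely, if $(0,2t_1)$ is a period with rotation $\rho$, then
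$$T(s,t_1)=\rho\,T(s,-t_1)=\rho S\,T(s,t_1).$$
Since $\det(\rho S)=-1$, the tangents at time $t_1$ lie in a proper subspace, and the curve is planar. Corollary \ref{lattice} now gives the criterion.

Finally, if $W=0$ then $\Omega_2$ is $\mu$ times a polynomial and has double poles at $\infty_\pm$. This forces $n\le2$.
\end{proof}

\begin{remark}\label{area}
For a closed filament the vector $\oint\gamma\times\gamma_s\,\rd s$ is conserved, since its time derivative is $2\oint T_s\,\rd s=0$. At a planar time it is normal to the plane, and its length is twice the absolute value of the signed area. If that area is nonzero, then $S_1=S$ in \eqref{tworefl}, and $\gamma(s,t+2t_1)-\gamma(s,t)$ is a constant vector.
\end{remark}

\subsection{Round Times}

\begin{theorem}\label{round}
Let $\gamma$ be a nonsingular filament of genus $g\ge2$. If it is round at some time, then $R$ is even. If $g$ is odd, it is planar whenever it is round. Now assume that $R$ is even.
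\begin{enumerate}
\item[(a)] If $g=2$, then $\gamma$ is round at all times, and the signed curvature $h$ of the sphere satisfies $(\rd h/\rd t)^2=R(\ri h)$.
\item[(b)] If $g\ge3$, the round times form a closed discrete set.
\item[(c)] If $g=4$, there is a $t_R>0$, depending only on $R$, such that every time interval of length $t_R$ contains a round time.
\item[(d)] If $g\ge5$, the points of $\cJ$ whose filaments are ever round form a set of measure zero.
\end{enumerate}
\end{theorem}

Part (a) confirms the numerical observation of \cite{CI1}. For $g=3$, that paper shows that the filament is periodically planar, so the theorem completes the list of cases.

\begin{proof}
The first two statements follow from Propositions \ref{planar} and \ref{sphere}.

\emph{Genus two.} Write $Y=\lambda X_1(z)+X_0(z)$ at a fixed $(s,t)$, where $X_1=zT+Y_2$ and $\deg X_0\le1$. Evenness of $R$ means that $X_0\cdot X_1=0$. Choose a frame $(T,U_1,U_2)$ with $Y_2\cdot U_2=0$. In it $X_1=(A,B,0)$, with $A$ monic and linear and $B$ constant. Writing $X_0=(P_1,P_2,C)$, we have $AP_1+BP_2=0$.

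If $B\ne0$, then $P_1$ is constant, and $h=-P_1/B$ gives $P_2=hA$. If $B=0$, then $P_1=0$ and the frame may still be rotated about $T$. We rotate it so that $P_2$ vanishes at the root of $A$, and again $P_2=hA$ for some $h$. In both cases \eqref{ABC} holds, so the curve is round.

\emph{Accumulation of round times.} A curve is round when the values of $\psi$ lie on a line, which is a closed condition. Suppose that round times accumulate at $t_0$. The curve is not a circle, so $\psi(s_1,t_0)\ne\psi(s_2,t_0)$ for some $s_1,s_2$. For $t$ near $t_0$, rotate the frames smoothly so that $k_2(s_1,t)=k_2(s_2,t)=:h(t)$. At round times $k_2\equiv h(t)$, and hence $(k_2)_t\equiv h'(t_0)$ at $t_0$. The imaginary part of \eqref{NLS} at $t_0$ now reads
$$k_{ss}+\tfrac12k^3+\alpha k=h'(t_0),$$
with $k=k_1$ and $\alpha$ constant. Lemma \ref{elastic} gives $g\le2$, which proves (b). If $g=2$, the Killing field of that lemma is $Y$ itself. Then \eqref{Rtilde} gives $R(\ri h)=C(-h^2)^2=h'(t_0)^2$, which completes (a).

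\emph{The set of round states.} Let $g=2m$, and let $\cM$ be the set of $(h,A,B,C)$ satisfying \eqref{Rtilde} and the degree conditions. Formula \eqref{ABC}, in the standard frame, defines a smooth map $j:\cM\to\cJ$. Its image is the set of round states, which is nonempty by Proposition \ref{planar}. The polynomial $\widetilde R$ has odd degree and is nonnegative for $z\ge-h^2$, so $h$ is bounded on $\cM$. Hence $\cM$ is compact.

We claim that the right side of \eqref{Rtilde} is a submersion to monic polynomials in $z$ of degree $2m+1$. If $C(-h^2)\ne0$, a constant variation of $C$ changes its value at $z=-h^2$. If $C(-h^2)=0$, then $-h^2$ is a simple root of $\widetilde R$. In that case $h\neq0$ and $(A^2+B^2)(-h^2)\ne0$, so a variation of $h$ changes that value. It remains to produce the variations $(z+h^2)P$ with $\deg P<2m$. Since $A,B,C$ have no common zero, the proof of Lemma \ref{submersion} solves $A\,\delta A+B\,\delta B+CD=\frac12P$ with unknowns of degree less than $m$. Then take $\delta C=(z+h^2)D$. This proves the claim, so $\cM$ is a manifold of dimension $(3m+2)-(2m+1)=m+1$.

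Let $\varphi_t$ be the time flow on $\cJ$, and put $\Phi(x,t)=\varphi_t(j(x))$. The filaments that are ever round form the image $O$ of $\Phi:\cM\times\R\to\cJ$. For $m\ge3$ we have $m+2<2m$, so $O$ has measure zero. For odd $g$, Remark \ref{symsub} shows that the planar states are the image of a manifold of dimension $3n/2-n=(g+1)/2$. As $(g+3)/2<g$ for $g\ge5$, (d) follows.

\emph{Genus four.} Now $\cM\times\R$ and $\cJ$ both have dimension four. We show that $\Phi$ is an immersion, for which it suffices to take $t=0$. Let $(\delta x,\epsilon)$ be in the kernel of its differential. The corresponding variation of the curve is an infinitesimal rigid motion, so it changes $\psi=k+\ri h$ by $\ri\vartheta\psi$ for some real constant $\vartheta$. By \eqref{NLS}, the imaginary part of this relation is
$$\delta h+\epsilon\left(k_{ss}+\tfrac12k^3+\alpha k\right)=\vartheta k.$$
Lemma \ref{elastic} excludes $\epsilon\ne0$. Since $k$ is not constant, it follows that $\vartheta=\delta h=0$. With $\epsilon=0$, the variation of \eqref{ABC} is the infinitesimal rotation through $\vartheta$ about $T$, so it vanishes. Separating even and odd parts gives $\delta A=\delta B=\delta C=0$.

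Thus $\Phi$ is an open map, and $O$ is open and invariant. Let $K$ be the closure of the one-parameter group $\varphi_t$ in the group of translations of $\cJ$. Clearly $O\subset j(\cM)+K$. Conversely, the orbit of a point of $j(\cM)+K$ is dense in its $K$-coset. That coset meets $O$, so the orbit meets $O$ and the point lies in $O$. Hence $O=j(\cM)+K$ is compact, and by connectedness $O=\cJ$. Finally, by compactness the open set $\Phi(\cM\times(-t_R/2,t_R/2))$ is all of $\cJ$ for some $t_R$. This proves (c).
\end{proof}

\section{Isoperiodic Deformations}\label{deform}

By Theorem \ref{times}, we need to make the frequencies commensurate while keeping the filament closed.

\subsection{Families of Closed Filaments}
Call an $L$-closed polynomial \emph{regular} if its roots are simple and nonreal and $f$ vanishes at none of them. By Corollary \ref{lattice}, the last condition says that $b_1$ and $R$ are coprime. The following lemma is proved in \S\ref{appendix}.

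\begin{lemma}\label{surgery}
Let $R_0$ be $L$-closed and nonnegative on $\R$, with $R_0(0)>0$. Then $R_0$ is a limit of regular $L$-closed polynomials of the same degree. If $R_0$ is even, they may be taken to be even.
\end{lemma}

Fix a regular $L$-closed polynomial $R_*$, and identify the cohomology groups of nearby surfaces by continuity.

\begin{prop}\label{manifold}
The $L$-closed polynomials near $R_*$ form a manifold $\cC$ of dimension $g$. If $R_*$ is even, the even ones form a submanifold $\cC_+$ of dimension $\lfloor g/2\rfloor$.
\end{prop}
\begin{proof}
By \eqref{closecond}, $\cC$ is a level set of the smooth map
$$R\mapsto(V,\Omega_1(P_0),b_1(0))\in H\times\R^2.$$
Its domain has dimension $2g+2$ and its target has dimension $g+2$. Let $\delta R$ be in the kernel of its differential at $R_*$, and let $\delta\Omega_1$ be the variation at fixed $\lambda$. This is single-valued because $\delta V=0$. It is odd under $\iota$, real over $\R$, and bounded at $\infty_\pm$. Near a branch point $\lambda_j$, $\Omega_1$ is holomorphic in $\sqrt{\lambda-\lambda_j}$, so $\delta\Omega_1+\delta\lambda_j\,\partial_\lambda\Omega_1$ is holomorphic there. Hence
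\begin{equation}\label{cform}
\delta\Omega_1=c/\mu,\qquad \deg c\le n,\qquad c(\lambda_j)=-b_1(\lambda_j)\,\delta\lambda_j,
\end{equation}
for a real polynomial $c$. The conditions $\delta\Omega_1(P_0)=0$ and $\delta b_1(0)=0$ say that $\lambda^2$ divides $c$. By regularity, $c$ determines $\delta R$. The kernel thus has dimension at most $n-1=g$, so the map is a submersion. It follows that $\cC$ is a $g$-manifold, and that $\delta R\mapsto c$ identifies its tangent space with the multiples of $\lambda^2$ of degree at most $n$.

If $R_*$ is even, then $\cC_+$ is the fixed set of the involution $R(\lambda)\mapsto R(-\lambda)$ of $\cC$. It is therefore a submanifold, whose tangent vectors are the even $\delta R$ tangent to $\cC$. Since $b_1$ has the parity of $n$, \eqref{cform} shows that these correspond to the $c$ with the parity of $n-1$. They form a space of dimension $\lfloor(n-1)/2\rfloor$.
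\end{proof}

We shrink $\cC$ so that all its points are regular and $\cC_+$ is connected.

\subsection{The Frequency Map}
Choose a branch of $\Omega_1$ near $\infty_+$ continuously in $R$, and write $\Omega_1=\lambda+p(R)+O(\lambda^{-1})$. Put
$$\kappa=p(R)-p(R_*)\in\R,\qquad\wh\Omega=\Omega_2+2\kappa\,\Omega_1,\qquad\wh W=W+2\kappa V\in H.$$
This choice ensures that near $\infty_+$
\begin{equation}\label{square}
\wh\Omega=\left(\Omega_1-p(R_*)\right)^2+u,\qquad u\text{ holomorphic at }\infty_+.
\end{equation}
By \eqref{cform}, $\delta p$ is the coefficient of $\lambda^n$ in $c$, which vanishes along $\cC_+$. Thus $\wh W=W$ on $\cC_+$.

\begin{theorem}\label{twist}
The maps $\wh W:\cC\to H$ and $W:\cC_+\to H_+$ are local diffeomorphisms on open dense subsets of their domains.
\end{theorem}
\begin{proof}
The dimensions agree, by Proposition \ref{manifold} and \eqref{dimH}. If either Jacobian vanished on an open set, the constant rank theorem would give an immersed arc $R_\epsilon$ in $\cC$ along which $\wh W$ is constant. We show that any arc with constant $\wh W$ is constant. Dots denote $\epsilon$-derivatives at fixed $\lambda$.

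\emph{Step 1.} Write $\rd\wh\Omega=\wh b\,\rd\lambda/\mu$. The periods of both differentials are constant along the arc. As in \eqref{cform}, the $\epsilon$-derivatives of $\Omega_1$ and $\wh\Omega$ are therefore $c/\mu$ and $\wh c/\mu$, where $c$ and $\wh c$ are polynomials with
$$c(\lambda_j)=-b_1(\lambda_j)\dot\lambda_j,\qquad\wh c(\lambda_j)=-\wh b(\lambda_j)\dot\lambda_j.$$
Consequently
$$J=\partial_\epsilon\Omega_1\,\partial_\lambda\wh\Omega-\partial_\epsilon\wh\Omega\,\partial_\lambda\Omega_1=\frac{c\,\wh b-\wh c\,b_1}{R}$$
is a polynomial. By \eqref{square}, $J=\dot\Omega_1\,\partial_\lambda u-\dot u\,\partial_\lambda\Omega_1$ is bounded at $\infty$, so $J$ is constant in $\lambda$. The closure conditions give $c(0)=b_1(0)=0$, and hence $J=0$.

On a small disc where $b_1R\neq0$, define holomorphic maps $\phi_\epsilon$ near the identity by $\Omega_{1,\epsilon}\circ\phi_\epsilon=\Omega_{1,0}$. The equation $J=0$ says that also $\wh\Omega_\epsilon\circ\phi_\epsilon=\wh\Omega_0$. The rational functions
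$$v=\frac{\rd\wh\Omega}{\rd\Omega_1}=\frac{\wh b}{b_1},\qquad w=\left(\frac{\rd v}{\rd\Omega_1}\right)^2=\frac{R\,(\partial_\lambda v)^2}{b_1^2}$$
therefore satisfy $(v_\epsilon,w_\epsilon)\circ\phi_\epsilon=(v_0,w_0)$.

\emph{Step 2.} For each $\epsilon$, the functions $v$ and $w$ generate $\C(\lambda)$. Indeed, by L\"uroth's theorem they generate $\C(x)$ for some rational function $x(\lambda)$, which we normalize by $x(\infty)=\infty$. Since $v$ has a simple pole at $\infty$, so does $x$. The quadratic differential
\begin{equation}\label{quad}
\frac{b_1^2}{R}\,\rd\lambda^2=\rd\Omega_1^2=\frac{\rd v^2}{w}
\end{equation}
has the form $q(x)\,\rd x^2$ with $q$ rational. Letting $\lambda\to\infty$ shows that $q(\infty)$ is finite and nonzero. A finite pole of $x$, of order $r$, would then be a pole of $b_1^2/R$ of order $2r+2$. But the poles of $b_1^2/R$ are simple. So $x$ has degree one, as claimed.

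\emph{Step 3.} The maps $(v_\epsilon,w_\epsilon)$ and $(v_0,w_0)$ are thus birational parametrizations of irreducible plane curves. These curves share an open piece, so they coincide, and $\phi_\epsilon$ extends to a M\"obius transformation. It pulls back the differential \eqref{quad} for $R_\epsilon$ to the one for $R_0$. Both have their only multiple pole at $\infty$, where they are asymptotic to $\rd\lambda^2$. By continuity in $\epsilon$, it follows that $\phi_\epsilon(\lambda)=\lambda+a(\epsilon)$ with $a(0)=0$.

Each differential \eqref{quad} vanishes at $\lambda=0$. Hence $-a(\epsilon)$ is one of the finitely many zeros of the differential for $R_0$, and so $a\equiv0$. The differentials are then equal. By regularity their finite poles are exactly the roots of $R_\epsilon$, so $R_\epsilon=R_0$.
\end{proof}

\subsection{Results}
We will use the following theorem of Klein and Kilian, proved in \cite[Theorem~6.7]{KK1} for $\R^3$ and in \cite[\S6]{KK2} for $\R^2$. \emph{In each of these spaces, closed finite-gap curves of length $L$ are $W^{2,2}$-dense among all closed unit-speed $W^{2,2}$ curves of length $L$.}

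\begin{theorem}\label{main}
Let $\gamma_0$ be a closed finite-gap plane curve of genus $g$ and length $L$. Then $\gamma_0$ is a $C^\infty$ limit of closed, nonsingular plane curves of the same genus and length whose filaments are periodically planar. If $g\ge4$, it is also a limit of such curves whose filaments are planar only at $t=0$.
\end{theorem}

\begin{cor}\label{maincor}
\begin{enumerate}
\item[(a)] The initial curves of closed, periodically planar filaments are $W^{2,2}$-dense among closed plane curves of length $L$. They remain dense if we also require that $\gamma(s,t+2t_*)-\gamma(s,t)$ be constant.
\item[(b)] For every $g\ge2$ there is a closed nonsingular filament of genus $g$ whose set of planar times is exactly $t_*\Z$ for some $t_*>0$.
\item[(c)] For every $g\ge4$ there is a closed nonsingular filament of genus $g$ that is planar exactly once.
\end{enumerate}
\end{cor}

Part (c) shows that the result of \cite{CI1} for genus two and three cannot hold for all symmetric filaments of any higher genus, even for closed ones that start in a plane. In genus four, the filaments of (c) nevertheless lie on a sphere infinitely often, by Theorem \ref{round}(c).

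\begin{proof}[Proof of Theorem \ref{main}]
Let $Y^0$ be the Killing field of $\gamma_0$ at $s=0$. By Propositions \ref{closure} and \ref{planar}, $R_0=|Y^0|^2$ is even and $L$-closed. By Lemma \ref{surgery} there are regular, even, $L$-closed polynomials $R_*$ arbitrarily near $R_0$.

The rational classes are dense in $H_+$. By Theorem \ref{twist}, there are therefore $R\in\cC_+$ arbitrarily near $R_*$ with $W\in H^1(\Sigma,\Q)$. If $g\ge4$, then $\dim H_+\ge2$, and the countably many lines spanned by integral classes have dense complement in $H_+$. So there are also $R\in\cC_+$ arbitrarily near $R_*$ for which $W$ lies on none of these lines.

In either case we obtain a sequence $R\to R_0$. Remark \ref{symsub} provides $Y\to Y^0$ satisfying \eqref{planarY} and $|Y|^2=R$. The corresponding curves are planar by Proposition \ref{planar}, and closed of length $L$ by Proposition \ref{closure}. Normalized to pass through $\gamma_0(0)$, they converge to $\gamma_0$ in $C^\infty$, by continuous dependence for the first equation of \eqref{lax}. Theorem \ref{times} gives their planar times.
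\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The first claim of (a) follows from Theorem \ref{main} and the theorem of Klein and Kilian. The second follows from Remark \ref{area}, because having nonzero signed area is an open and dense condition.

For (b) and (c), by Theorems \ref{main} and \ref{times} it suffices to find a closed finite-gap plane curve of each genus. By Propositions \ref{planar} and \ref{closure}, it is enough to find a regular, even, $L$-closed polynomial of each degree $2g+2$.

The circle has genus $0$. Euler's figure-eight elastica is a closed plane curve satisfying the equation of Lemma \ref{elastic} with $h=\beta=0$. The cubic Killing field given there is divisible by $\lambda$. Since the curve is not a circle, it has genus $1$. Scaling both curves to length $L$ and applying Lemma \ref{surgery} gives the required polynomials for $g=0$ and $g=1$.

Now let $R$ be such a polynomial for genus $g$. For large real $\lambda$ we have $f\sqrt R=\sin\theta$, with $\theta$ real and $\theta\sim L\lambda/2$. So $f$ has a zero $\lambda_*>0$, and $f(-\lambda_*)=0$ because $f^2$ is even. The even polynomial $(\lambda^2-\lambda_*^2)^2R$ is then $L$-closed, with Floquet pair $\bigl(\Delta,f/(\lambda^2-\lambda_*^2)\bigr)$. Applying Lemma \ref{surgery} to it gives the required polynomial for genus $g+2$.
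\end{proof}

A filament is \emph{relative periodic} if $\gamma(s+s_0,t+t_0)$ is the image of $\gamma(s,t)$ under a fixed rigid motion, for some $s_0\in\R$ and $t_0>0$.

\begin{theorem}\label{space}
Every closed finite-gap space curve is a $C^\infty$ limit of closed curves of the same genus and length whose filaments are relative periodic. Hence the initial curves of closed relative periodic filaments are $W^{2,2}$-dense among closed space curves of length $L$.
\end{theorem}
\begin{proof}
By Lemma \ref{surgery} and Theorem \ref{twist}, the polynomial of the given curve is a limit of regular $L$-closed polynomials $R$ with $\wh W\in H^1(\Sigma,\Q)$. For each of these, choose $t_0>0$ with $t_0\wh W\in4\pi H^1(\Sigma,\Z)$, and put $s_0=-2\kappa t_0$. Then $s_0V-t_0W=-t_0\wh W$, so $(s_0,t_0)$ is a period by Corollary \ref{lattice}. Lemma \ref{submersion} and Proposition \ref{closure} give closed curves with these polynomials that converge in $C^\infty$ to the given one. The last claim follows from the theorem of Klein and Kilian.
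\end{proof}

\begin{remark}
The topology $W^{2,2}$ enters only through the cited approximation theorem. The density statements hold in any Sobolev norm in which closed finite-gap curves are dense. The proofs give no bound on the periods $t_*$ and $t_0$.
\end{remark}

\section{Appendix}\label{appendix}

Here we prove Lemma \ref{surgery}. We modify $\Delta$ near the roots of $R_0$, and restore holomorphy by a quasiconformal change of variable. Related local deformations of the discriminant have been used for constant mean curvature tori \cite{HKS}, and the opening of real double points is studied by other means in \cite{CI2}.

\begin{proof}[Proof of Lemma \ref{surgery}]
Let $(\Delta_0,f_0)$ be the Floquet pair of $R_0$, with phase $\theta_0$, and put $D_0=1-\Delta_0^2=R_0f_0^2$. Let $\Gamma$ be the group generated by complex conjugation and, if $R_0$ is even, by $\lambda\mapsto-\lambda$. The function $D_0$ is real, and it is even when $R_0$ is.

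Choose one root $\alpha$ of $R_0$ from each $\Gamma$-orbit. Let $r$ be its multiplicity, $d\ge0$ the order of $f_0$ at $\alpha$, and $\ell=r+2d$. There is a holomorphic coordinate $\zeta$ centred at $\alpha$ in which $D_0=\pm\zeta^\ell$. If $\alpha$ lies on the axis of a reflection in $\Gamma$, then $D_0$ is real on that axis, and we take $\zeta$ to be real on it too. If $\alpha$ is real, then $r$ is even and the sign is $+$. Choose discs $K_\alpha=\{|\zeta|\le\delta\}$, and transport them to the other roots by $\Gamma$. Take $\delta$ so small that the discs are disjoint, miss $0$, and satisfy $|D_0|<\frac12$.

Choose coprime monic real polynomials $\xi(\zeta)$ and $\eta(\zeta)$, of degrees $r$ and $d$, with all roots close to $0$. We require the roots of $\xi$ to be simple, and nonreal if $r$ is even. Let $\chi$ be a smooth cutoff function with values in $[0,1]$, equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$. On $K_\alpha$ set
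$$\widetilde D=\pm\left(\zeta^\ell+\chi(|\zeta|)\,(\xi\eta^2-\zeta^\ell)\right).$$
Extend $\widetilde D$ to the other discs by $\Gamma$, and put $\widetilde D=D_0$ elsewhere. Then $\widetilde D$ is smooth, has the symmetries of $D_0$, and is nonnegative on $\R$. Define $\widetilde\Delta=\Delta_0(\alpha)\sqrt{1-\widetilde D}$ on the disc about each root $\alpha$, and $\widetilde\Delta=\Delta_0$ elsewhere.

The function $\widetilde D$ is holomorphic off the annuli $\delta/2\le|\zeta|\le\delta$. On them $D_0$ has no zeros or critical points, and $\widetilde D\to D_0$ in $C^1$ as the roots of $\xi\eta$ tend to $0$. So $\widetilde D$ eventually has no zeros there. Its Beltrami coefficient $\nu=\partial_{\bar\lambda}\widetilde D/\partial_\lambda\widetilde D$, taken to be $0$ off the annuli, is smooth and tends to $0$ uniformly.

By the measurable Riemann mapping theorem \cite{Ah}, there is a unique quasiconformal homeomorphism $\omega$ of $\C$ with coefficient $\nu$ such that $\omega(0)=0$ and $\omega(\lambda)=\lambda+O(1)$ at $\infty$. It is conformal off the annuli, and tends to the identity locally uniformly as $\nu\to0$. By uniqueness it commutes with $\Gamma$. Since $\widetilde\Delta$ solves the same Beltrami equation, $\Delta=\widetilde\Delta\circ\omega^{-1}$ is a real entire function.

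Let $R$ be the monic polynomial whose roots are the images under $\omega$ of the zeros of the $\xi$'s in all the discs. It is real, has the degree of $R_0$, and is even if $R_0$ is. Its roots are simple and nonreal, and $R\to R_0$.

The function $1-\Delta^2=\widetilde D\circ\omega^{-1}$ has simple zeros at the roots of $R$, and all its other zeros have even order. Hence $1-\Delta^2=Rf^2$, where $f$ is entire and does not vanish at any root of $R$. It is real because $\widetilde D\ge0$ on $\R$. Near $0$ we have $\widetilde D=D_0=O(\lambda^4)$ and $\omega$ is conformal, so $f(0)=f'(0)=0$.

Near $\infty$ we have $\Delta=\cos\theta$, where $\theta=\theta_0\circ\omega^{-1}$ and $\theta-L\lambda/2$ is holomorphic at $\infty$. After changing the sign of $f$ if necessary, $f\sqrt R=\sin\theta$ there. Thus $(\Delta,f)$ is a Floquet pair of type $(L,0)$, and $R$ is regular and $L$-closed.
\end{proof}

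\end{document}
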